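# Game-Theoretic Upper Expectations for Overlapping Forecasts: Ville's Theorem without Time Consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Game-theoretic upper expectations for finite-state processes are known to agree with upper envelopes of probability measures when every forecast concerns only the next state. We allow each forecast to concern any finite number of future states, so that bets overlap in time. The compatible measures are then not stable under pasting, and the law of iterated upper expectations fails. We prove that Ville's theorem nevertheless holds: the upper probability of every Borel event is the infimum of the levels of the sequential tests that detect it. Under a non-degeneracy condition, which cannot be dropped, it is also the price of a single betting strategy. For Borel variables, three successive lower limits of finite portfolios always recover the measure-theoretic upper expectation, whereas two need not. Finally, we determine exactly for which infinite credal networks these results hold. The main tool is an approximation of any overlapping system, up to a factor $1+\epsilon$ that does not depend on the time horizon, by a one-step system with hidden states.

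## 1. Introduction

Consider a process $X_1,X_2,\dots$ with values in a finite set. In game-theoretic probability [10], Forecaster prices gambles on this process and Skeptic buys them. The upper expectation of a variable is the infimum initial capital from which Skeptic can cover that variable on every path. T'Joens, De Bock and de Cooman [14] developed this theory for imprecise forecasts of the next state. They showed in particular that the resulting operator $\overline{\mathrm E}_{\mathrm V}$ is obtained from finitary variables by a single passage to the limit.

The link with the rest of probability theory goes back to Ville [15]: betting prices coincide with probabilities. For one-step forecasts on a finite state space, Shafer and Vovk [10, Theorem 9.7] and T'Joens and De Bock [13] proved general versions, with a supremum over compatible measures in place of a single measure. Frongillo [4] obtained a version for general outcome spaces and finite time. These results rest on dynamic programming. As Frongillo points out, they apply only to sets of measures that are stable under pasting, meaning that one may switch from one measure to another at any time.

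Without pasting, the equivalence can fail. Ruf, Larsson, Koolen and Ramdas [8] introduced the *inverse capital measure*, which describes what sequential tests can achieve against an arbitrary set of measures. They showed that it may exceed the supremum of the probabilities, and asked under which conditions the two agree. The sufficient condition they give, uniform approximation from outside, already fails for the set of all measures.

Stability under pasting is lost as soon as forecasts look two steps ahead. This is common: weather and inflation forecasts are issued before earlier ones have been resolved. Particular tests and limit laws are available for such forecasts [1, 5, 18], and Vovk [17] studies protocols in which open positions are settled at later forecast prices. We know of no general equivalence theorem for overlapping forecasts. This paper provides one, in four steps.

Our first contribution is structural. Every system of imprecise forecasts with finite horizons is, up to a factor $1+\epsilon$, the observed part of a one-step system with hidden states (Theorem 6). The horizons need not be bounded.

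Our second contribution is Ville's theorem for all such systems and all Borel events (Theorem 4). It answers the question in [8] for a large class of models that are neither dominated nor stable under pasting. The class includes lagged forecasts and conditionally identically distributed sequences.

Our third contribution concerns variables, where the one-step theory does not carry over. Three successive lower limits of finite portfolios always give the measure-theoretic upper expectation, and this number is optimal (Theorem 5).

Our fourth contribution is a dichotomy for infinite credal networks (Theorem 11). These results hold for all local models on a given graph if and only if each node has finitely many non-descendants.

Several ideas are borrowed. Shmaya [11] proved the determinacy of games with delayed monitoring by letting players announce mixed actions from a finite net, and by projecting compact sets from the auxiliary game to the original one. We adapt both devices. Using a promise as a state variable is standard in dynamic contracting [12]. Our non-degeneracy condition resembles the existence of a strictly consistent price system under transaction costs [9]. Repeated lower limits of simple strategies appear in Vovk's work in continuous time [16].

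The paper is organised as follows. Section 2 introduces overlapping forecasts. Section 3 defines the game-theoretic upper expectations and states the two main theorems. Section 4 constructs the hidden system, and Sections 5 and 6 use it for events and for variables. Section 7 treats credal networks, and Section 8 discusses the scope of the results.

## 2. Overlapping Forecasting Systems

We largely follow the notation of [14]. The state space $\mathscr X$ is finite and has at least two elements. A *situation* is a finite string $s$ of states, with length $|s|$; the empty one is $\Box$. We write $s\sqsubseteq t$ if $t$ extends $s$, and $s\sqsubset t$ if moreover $s\ne t$.

The set of paths $\Omega=\mathscr X^{\mathbb N}$ carries the product topology. The first $n$ states of $\omega$ form the situation $\omega^n$. The cylinder of paths through $s$ is $\Gamma(s)$, its indicator is $\mathbb I_s$, and $f\le_s g$ means that $f\le g$ on $\Gamma(s)$.

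A real function on $\Omega$ is *$n$-measurable* if it depends only on $X_{1:n}$, and is a *finitary gamble* if this holds for some $n$. Every open set is the union of an increasing sequence of sets with finitary indicators. A *measure* is always a Borel probability measure, and $P(f)$ denotes an integral.

**Definition 1.** An *overlapping forecasting system* attaches to each situation $s$ a horizon $h(s)\in\mathbb N$ and a non-empty closed convex set $\mathcal Q_s$ of probability mass functions on $\mathscr X^{h(s)}$. The *offers* in $s$ form the convex cone
$$\mathcal C_s=\big\{\mathbb I_s\,g(X_{|s|+1:|s|+h(s)}) : q(g)\le0\text{ for all }q\in\mathcal Q_s\big\}.$$

Specifying $\mathcal Q_s$ is equivalent to specifying a coherent upper prevision [19] for the next $h(s)$ states. The imprecise probabilities trees of [14] correspond to $h\equiv1$. We call $\mathcal Q_s$ *vacuous* if it contains all mass functions.

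A *portfolio after $s$* is a finite sum of offers in situations $t\sqsupseteq s$. These portfolios form a convex cone $\mathcal G_s$. We let
$$\mathcal P_s=\{P: P(\Gamma(s))=1\text{ and }P(G)\le0\text{ for all }G\in\mathcal G_s\}.$$
This set is convex and weakly compact, but may be empty. If $P\in\mathcal P_s$, $t\sqsupseteq s$ and $P(\Gamma(t))>0$, then $P(\cdot\,|t)\in\mathcal P_t$.

Write $\mathcal G=\mathcal G_\Box$ and $\mathcal P=\mathcal P_\Box$. By separation, $P\in\mathcal P$ exactly when, in each situation $s$ of positive probability, the conditional law of the next $h(s)$ states lies in $\mathcal Q_s$. We call these measures *compatible* and **assume throughout that $\mathcal P\neq\emptyset$**. For Borel events $A$ and bounded below Borel variables $f\colon\Omega\to(-\infty,+\infty]$, put
$$\overline{\mathrm P}(A)=\sup_{P\in\mathcal P}P(A),\qquad \overline{\mathrm E}(f)=\sup_{P\in\mathcal P}P(f).$$

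**Lemma 1.** *If $f$ is a finitary gamble and $P(f)<c$ for all $P\in\mathcal P_s$, then $f\le_s c+G$ for some $G\in\mathcal G_s$.*

*Proof.* For finitary gambles $\varphi$, let $q(\varphi)=\inf\{a:\varphi\le_s a+G\text{ for some }G\in\mathcal G_s\}$. If $q(0)<0$, some portfolio is bounded away from zero and positive on $\Gamma(s)$, and a multiple of it will do.

Otherwise $q$ is real-valued and sublinear. The Hahn–Banach theorem gives a linear functional $\lambda\le q$ with $\lambda(f)=q(f)$. Since $\lambda(\varphi)\le\sup_{\Gamma(s)}\varphi$ for all $\varphi$, this functional is integration with respect to a measure $P$ on $\Gamma(s)$. Moreover $P(G)\le q(G)\le0$ on $\mathcal G_s$. Hence $P\in\mathcal P_s$ and $q(f)=P(f)<c$. ∎

In particular, our standing assumption says that no portfolio yields a sure gain.

The past constrains the future only through finitely many numbers. To make this precise, let $d(0)=0$ and
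$$d(n)=\max\{|t|+h(t):|t|<n\}\qquad(n\ge1).$$
Then $d$ is non-decreasing and $d(n)\ge n$. For $|s|=n$ and $P\in\mathcal P_s$, we call the law of $X_{1:d(n)}$ under $P$ its *promise* in $s$, and the law of $X_{1:d(n+1)}$ its *announcement* in $s$. The sets $\Pi_s$ of promises and $\Sigma_s$ of announcements are compact, convex and finite-dimensional.

For $\sigma\in\Sigma_s$, let $\sigma(x)$ be the probability that $X_{n+1}=x$. If this is positive, let $\sigma^x$ be $\sigma$ conditioned on $X_{n+1}=x$. Then $\sigma^x\in\Pi_{sx}$. The next lemma is what remains of stability under pasting.

**Lemma 2.** *Let $\sigma\in\Sigma_s$. For each $x$ with $\sigma(x)>0$, let $P_x\in\mathcal P_{sx}$ have promise $\sigma^x$. Then $P=\sum_x\sigma(x)P_x$ belongs to $\mathcal P_s$ and has announcement $\sigma$.*

*Proof.* The law of $X_{1:d(|s|+1)}$ under $P$ is $\sigma$. Offers in $s$ depend only on these states, so they have the same expectation under $P$ as under some member of $\mathcal P_s$. An offer in $t\sqsupseteq sx$ vanishes outside $\Gamma(sx)$, so its expectation under $P$ is zero or $\sigma(x)$ times its expectation under $P_x$. ∎

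The following condition is needed only for our results on single strategies.

**Definition 2.** A system is *regular* if for every $s$ there is a $P\in\mathcal P$ such that $P(\Gamma(s))>0$ and the promise of $P(\cdot\,|s)$ lies in the relative interior of $\Pi_s$.

A sufficient condition is that some compatible measure charges every cylinder and that each $\Pi_s$ contains all laws of $X_{1:d(|s|)}$ that start with $s$.

**Example 1** (Lagged forecasts). Fix $h$, and let the forecast in $s$ restrict only the law of $X_{|s|+h}$, to a closed convex set that contains a strictly positive mass function $q_s$. After any situation, we may draw the next $h-1$ states arbitrarily and every later state $X_{m+h}$ from $q_{X_{1:m}}$. The system is therefore regular. ◊

**Example 2** (Conditionally identically distributed sequences [2]). Let $h\equiv2$, and let $\mathcal Q_s$ consist of the laws on $\mathscr X^2$ with equal marginals. Each $\mathcal P_s$ contains every i.i.d. continuation of $s$, so the system is regular. For binary states, $\overline{\mathrm E}(X_2-X_1)=0$. Yet the supremum of $P(X_2-X_1)$ over $\mathcal P_x$ is $1-x$, and $\overline{\mathrm E}(1-X_1)=1$. So the law of iterated upper expectations fails. ◊

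## 3. Game-Theoretic Upper Expectations

A *strategy* for Skeptic consists of an initial capital $c\in\mathbb R$ and an offer $g_s\in\mathcal C_s$ for every situation $s$. On reaching $s$, he holds the *position* $H_s=c+\sum_{t\sqsubset s}g_t$. This is a $d(|s|)$-measurable gamble, part of which may be unresolved. We credit him only with the amount he can lock in by finitely many further bets. His *capital* is thus
$$\mathscr K(s)=\sup\{a: H_s+G\ge_s a\text{ for some }G\in\mathcal G_s\}=\inf_{P\in\mathcal P_s}P(H_s),\tag{1}$$
where the second equality follows from Lemma 1.

For $P\in\mathcal P_s$ and $n\ge|s|$, we have
$$P(\mathscr K(X_{1:n}))\le\sum_{|t|=n}P(\mathbb I_tH_t)\le P(H_s).\tag{2}$$
The first inequality follows from (1) by conditioning. The second holds because $\sum_{|t|=n}\mathbb I_tH_t-H_s$ agrees on $\Gamma(s)$ with a portfolio after $s$.

**Definition 3.** Let $f$ be a bounded below variable and $A$ an event.

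- $\overline{\mathrm E}_{\mathrm S}(f)$ is the infimum initial capital of a strategy for which $\mathscr K$ is bounded below and $\liminf_n\mathscr K(\omega^n)\ge f(\omega)$ for all $\omega$.
- For $k\in\mathbb N$, $\overline{\mathrm E}_k(f)$ is the infimum of all $c$ for which there are portfolios $G_{n_1,\dots,n_k}\in\mathcal G$, with a common lower bound, such that
$$c+\liminf_{n_1}\cdots\liminf_{n_k}G_{n_1,\dots,n_k}\ge f\quad\text{on }\Omega.$$
- $\nu(A)=\inf\{\overline{\mathrm P}(U):U\supseteq A\text{ open}\}$.

The open sets are exactly the sets $\{\tau<\infty\}$ with $\tau$ a stopping time. So $\nu$ is the inverse capital measure of [8]: the infimum of the levels of the sequential tests of $\mathcal P$ that reject on every path in $A$.

If $h\equiv1$, the capital processes are the real-valued supermartingales of [14]. In that case $\overline{\mathrm E}_{\mathrm S}=\overline{\mathrm E}_{\mathrm V}$ on bounded variables [14, Proposition 36], and $\overline{\mathrm E}_1=\overline{\mathrm E}_{\mathrm V}$ on bounded below variables [14, Corollary 25, Proposition 28 and Theorem 32].

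By Lemma 1, we may equivalently write
$$\overline{\mathrm E}_k(f)=\inf\Big\{\sup_{n_1,\dots,n_k}\overline{\mathrm E}(\varphi_{n_1,\dots,n_k}):\ \liminf_{n_1}\cdots\liminf_{n_k}\varphi_{n_1,\dots,n_k}\ge f\Big\},\tag{3}$$
where the infimum is over arrays of finitary gambles with a common lower bound.

**Proposition 3.** *For bounded below Borel $f$ and Borel $A$,*
$$\overline{\mathrm E}(f)\le\overline{\mathrm E}_{k+1}(f)\le\overline{\mathrm E}_k(f)\le\overline{\mathrm E}_{\mathrm S}(f)\qquad\text{and}\qquad\overline{\mathrm P}(A)\le\overline{\mathrm E}_1(\mathbb I_A)\le\nu(A).$$

*Proof.* The lower bounds $\overline{\mathrm E}(f)$ and $\overline{\mathrm P}(A)$ follow from Fatou's lemma. Adding a dummy index gives $\overline{\mathrm E}_{k+1}\le\overline{\mathrm E}_k$. For $\overline{\mathrm E}_1\le\overline{\mathrm E}_{\mathrm S}$, use (2) and (3) with $\varphi_n=\min\{\mathscr K(X_{1:n}),n\}$. For the last inequality, use (3) with finitary indicators that increase to $\mathbb I_U$. ∎

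We can now state the two main results.

**Theorem 4** (Ville's theorem for overlapping forecasts). *For every overlapping forecasting system and every Borel event $A$,*
$$\overline{\mathrm P}(A)=\overline{\mathrm E}_1(\mathbb I_A)=\nu(A).$$
*If the system is regular, these numbers also equal $\overline{\mathrm E}_{\mathrm S}(\mathbb I_A)$. In that case, $\overline{\mathrm P}(A)=0$ if and only if some strategy has a non-negative capital that tends to $+\infty$ on every path in $A$.*

**Theorem 5** (Three limits are necessary and sufficient).

1. *For every overlapping forecasting system and every bounded below Borel variable $f$, we have $\overline{\mathrm E}_3(f)=\overline{\mathrm E}(f)$.*
2. *There are a system with $h\equiv2$ and a Borel variable $f$ with values in $\{0,1,2,3\}$ such that $\overline{\mathrm E}_2(f)>\overline{\mathrm E}(f)$.*

By Proposition 3, the second part also shows that single strategies cannot price all Borel variables correctly.

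## 4. Approximation by Hidden One-Step Systems

We first recall what we need about a one-step system with local upper expectations $\overline{\mathrm Q}_r$. A supermartingale is an extended real process $\mathscr M$ with $\overline{\mathrm Q}_r(\mathscr M(r\,\cdot))\le\mathscr M(r)$ for all $r$. The number $\overline{\mathrm E}_{\mathrm V}(F|r)$ is the infimum of $\mathscr M(r)$ over the bounded below supermartingales with $\liminf\mathscr M\ge_rF$. We omit $r$ when it is $\Box$.

- **F1.** For bounded $F$, $\overline{\mathrm E}_{\mathrm V}(F|r)$ lies between the infimum and supremum of $F$ on $\Gamma(r)$, and equals $\overline{\mathrm Q}_r(\overline{\mathrm E}_{\mathrm V}(F|r\,\cdot))$ [14, Propositions 13 and 14, Theorem 15].
- **F2.** A bounded below supermartingale with $\liminf\mathscr M\ge0$ is non-negative [14, Lemma 11].
- **F3.** For bounded below Borel $F$, $\overline{\mathrm E}_{\mathrm V}(F)$ is the supremum of $\tilde P(F)$ over the compatible measures $\tilde P$ [13, Theorem 13].

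A *hidden tree* consists of integers $k_0,k_1,\ldots\ge1$ and a one-step system on $\mathscr X$ whose paths we read as
$$a_0\,x_1\,a_1\,x_2\,a_2\cdots,\qquad a_n\in\mathscr X^{k_n},\quad x_n\in\mathscr X.$$
Let $\tilde\Omega$ be its path space, and let $p\colon\tilde\Omega\to\Omega$ be the continuous map that deletes the blocks $a_n$. For variables $f$ on $\Omega$, put $\overline{\mathrm E}_{\mathrm H}(f)=\overline{\mathrm E}_{\mathrm V}(f\circ p)$. This functional is monotone.

Our hidden trees use only two kinds of local model: the maximum, and expectation with respect to one mass function (with $0\cdot\infty=0$). A non-negative supermartingale with finite initial value is then an ordinary supermartingale under each compatible $\tilde P$.

**Theorem 6.** *For every overlapping forecasting system and every $\epsilon>0$, there is a hidden tree such that, for all finitary gambles $f$,*
$$\overline{\mathrm E}_{\mathrm H}(f)\le\overline{\mathrm E}(f),\qquad\text{and}\qquad\overline{\mathrm E}(f)\le(1+\epsilon)\overline{\mathrm E}_{\mathrm H}(f)\ \text{ if }f\ge0.$$

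The idea is to let the hidden blocks select announcements from finite sets. Simply rounding an announcement would break earlier promises. The following lemma allows us to reach the finite set by mixing instead, which keeps them exactly.

**Lemma 7.** *Let $Z$ be a non-empty compact convex subset of a finite-dimensional space, and let $0<\epsilon<1$. There is a finite set $N\subseteq Z$ that meets $(1-\epsilon)z+\epsilon Z$ for every $z\in Z$.*

*Proof.* Within its affine hull, $Z$ contains a closed ball of some radius $r>0$. Each set $(1-\epsilon)z+\epsilon Z$ lies in $Z$ and contains such a ball of radius $\epsilon r$. Any finite $\epsilon r$-net of $Z$ will therefore do. ∎

**Proof of Theorem 6.** Choose $\epsilon_n\in(0,1)$ with $\prod_{n\ge0}(1-\epsilon_n)\ge1/(1+\epsilon)$. We recursively construct finite, possibly empty, sets $D_s\subseteq\Pi_s$. We start from the singleton $D_\Box=\Pi_\Box$.

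For $|s|=n$ and $\pi\in D_s$, let $Z(s,\pi)$ be the set of announcements in $\Sigma_s$ whose marginal on $X_{1:d(n)}$ is $\pi$. This set is non-empty, compact and convex. Let $N(s,\pi)\subseteq Z(s,\pi)$ be given by Lemma 7 with parameter $\epsilon_n$, and put
$$D_{sx}=\{\sigma^x:\pi\in D_s,\ \sigma\in N(s,\pi),\ \sigma(x)>0\}.$$
There are finitely many pairs $(s,\pi)$ with $|s|=n$. We can thus choose $k_n$ and, for each pair, a surjection $a\mapsto\sigma_a$ from $\mathscr X^{k_n}$ onto $N(s,\pi)$.

Next we attach labels $(s,\pi)$ to certain hidden situations $r=a_0x_1\cdots a_{n-1}x_n$, with $s=x_{1:n}$. The initial situation receives the only available label. Suppose $r$ has label $(s,\pi)$. The $k_n$ states following $r$ get vacuous local models. If they form the block $a$, the next state gets the single mass function $x\mapsto\sigma_a(x)$. If $\sigma_a(x)>0$, then $rax$ receives the label $(sx,\sigma_a^x)$. All local models left unspecified are vacuous.

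Let $f$ be an $m$-measurable gamble. For $r$ with label $(s,\pi)$, put
$$u(r)=\overline{\mathrm E}_{\mathrm V}(f\circ p\,|r),\qquad v(s,\pi)=\max\{P(f):P\in\mathcal P_s\text{ has promise }\pi\}.$$
By F1,
$$u(r)=\max_a\sum_{x:\,\sigma_a(x)>0}\sigma_a(x)\,u(rax).\tag{4}$$
Let $\theta_n=\prod_{j=n}^{m-1}(1-\epsilon_j)$. We prove by backward induction on $n=|s|\le m$ that $u(r)\le v(s,\pi)$, and that $u(r)\ge\theta_nv(s,\pi)$ if $f\ge0$. For $n=m$, both $u(r)$ and $v(s,\pi)$ equal the value of $f$ on $\Gamma(s)$. Let $n<m$.

For the first inequality, fix $a$. Take measures that attain the values $v(sx,\sigma_a^x)$, and combine them by Lemma 2. The result lies in $\mathcal P_s$ and has promise $\pi$. Hence
$$\sum_x\sigma_a(x)\,v(sx,\sigma_a^x)\le v(s,\pi).$$
The induction hypothesis and (4) give $u(r)\le v(s,\pi)$.

For the second inequality, let $P$ attain $v(s,\pi)$. By the choice of $N(s,\pi)$, there is a $P'\in\mathcal P_s$ with promise $\pi$ such that $P''=(1-\epsilon_n)P+\epsilon_nP'$ has announcement $\sigma_a$ for some $a$. When $\sigma_a(x)>0$, the measure $P''(\cdot\,|sx)$ lies in $\mathcal P_{sx}$ and has promise $\sigma_a^x$. Since $f\ge0$,
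$$(1-\epsilon_n)\,v(s,\pi)\le P''(f)\le\sum_x\sigma_a(x)\,v(sx,\sigma_a^x)\le u(r)/\theta_{n+1}.$$
This completes the induction. The case $n=0$ is the theorem. ∎

**Corollary 8.** *For this hidden tree, $\overline{\mathrm E}_{\mathrm H}(f)\le\overline{\mathrm E}(f)$ for every bounded below Borel variable $f$.*

*Proof.* Let $\tilde P$ be compatible with the hidden tree. For $G\in\mathcal G$, F3 and Theorem 6 give $\tilde P(G\circ p)\le\overline{\mathrm E}_{\mathrm H}(G)\le\overline{\mathrm E}(G)\le0$. So the image of $\tilde P$ under $p$ lies in $\mathcal P$. Now apply F3 to $f\circ p$. ∎

A supermartingale for the hidden tree is not a strategy for Skeptic, who does not see the blocks $a_n$. We remove the dependence on them by compactness. For an open set $O\subseteq\tilde\Omega$, let
$$O^\forall=\{\omega\in\Omega:p^{-1}(\omega)\subseteq O\}.$$
This set is open, because its complement is the compact set $p(\tilde\Omega\setminus O)$.

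**Lemma 9.** *Let $\varphi\ge0$ be a finitary gamble and $A$ a Borel event, with $\overline{\mathrm E}_{\mathrm H}(\varphi\mathbb I_A)<c$. Then $\overline{\mathrm E}_{\mathrm H}(\varphi\mathbb I_U)<c$ for some open set $U\supseteq A$.*

*Proof.* By F2, there is a non-negative supermartingale $\mathscr M$ with $\mathscr M(\Box)<c$ and $\liminf\mathscr M\ge(\varphi\mathbb I_A)\circ p$. Choose $\lambda\in(0,1)$ with $\mathscr M(\Box)<\lambda c$, and $m$ such that $\varphi\circ p$ is $m$-measurable. Consider the stopping time
$$\tau(\tilde\omega)=\inf\{n\ge m:\mathscr M(\tilde\omega^n)\ge\lambda\varphi(p(\tilde\omega))\}.$$
It is finite on $p^{-1}(A)$, so the open set $U=\{\tau<\infty\}^\forall$ contains $A$. The variable $\lambda(\varphi\mathbb I_U)\circ p$ is at most the value of $\mathscr M$ at time $\tau$ on $\{\tau<\infty\}$, and is zero elsewhere. Optional stopping and F3 give $\lambda\overline{\mathrm E}_{\mathrm H}(\varphi\mathbb I_U)\le\mathscr M(\Box)<\lambda c$. ∎

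## 5. Upper Probabilities of Borel Events

Lemma 9 will provide the open covers required for Theorem 4. The next result turns such covers into strategies.

**Proposition 10.** *Suppose the system is regular. Let $u\colon\Omega\to[0,+\infty]$ be lower semicontinuous, with $\overline{\mathrm E}(u)<c$. Then some strategy with initial capital $c$ satisfies $\mathscr K(s)\ge\inf_{\Gamma(s)}u$ for all $s$. In particular, $\mathscr K\ge0$ and $\liminf\mathscr K\ge u$.*

*Proof.* Choose $c'$ with $\overline{\mathrm E}(u)<c'<c$, and non-negative finitary gambles $u_k$ that increase to $u$. By Lemma 1, $u_k\le c'+G^k$ for some $G^k\in\mathcal G$. View $G^k$ as a strategy with initial capital $c'$ and finitely many non-zero bets, and let $H_s^k$ be its positions. On $\Gamma(s)$, the difference $c'+G^k-H^k_s$ is a portfolio after $s$. Hence
$$P(H_s^k)\ge P(u_k)\ge0\qquad\text{for all }P\in\mathcal P_s.$$

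Fix $s$. The maps $\alpha_k\colon\pi\mapsto\pi(H_s^k)$ are thus non-negative affine functions on $\Pi_s$. Take $P\in\mathcal P$ as in Definition 2, and let $\pi_0$ be the promise of $P(\cdot\,|s)$. By (2), the non-negative numbers $P(\mathbb I_tH_t^k)$ with $|t|=|s|$ sum to at most $c'$. So $\alpha_k(\pi_0)\le c'/P(\Gamma(s))$.

Since $\pi_0$ is a relative interior point, there is a $\delta>0$ such that $\pi_0-\delta(\pi-\pi_0)\in\Pi_s$ for all $\pi\in\Pi_s$. Non-negativity then gives $\alpha_k(\pi)\le(1+1/\delta)\alpha_k(\pi_0)$. The functions $\alpha_k$ are therefore uniformly bounded, and they lie in a finite-dimensional space.

Passing to a diagonal subsequence, we obtain $d(|s|)$-measurable gambles $H_s^*$, with $H^*_\Box=c'$, such that $P(H_s^k)\to P(H_s^*)$ for all $s$ and all $P\in\mathcal P_s$. Taking limits in the inequality above and in (2), we find for all $P\in\mathcal P_s$ that
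$$P(H_s^*)\ge\inf_{\Gamma(s)}u\qquad\text{and}\qquad P\Big(\sum_x\mathbb I_{sx}H^*_{sx}\Big)\le P(H_s^*).\tag{5}$$

Let $\eta_n=(c-c')2^{-n}$. We choose the bets recursively so that
$$P(H_s)\ge P(H_s^*)+\eta_{|s|}\qquad\text{for all }P\in\mathcal P_s.\tag{6}$$
This holds for $H_\Box=c$. Suppose it holds in $s$, with $|s|=n$. By (5), the gamble $\Phi=\sum_x\mathbb I_{sx}H^*_{sx}-H_s$ has expectation at most $-\eta_n<-\eta_{n+1}$ under every $P\in\mathcal P_s$. Lemma 1 gives
$$\Phi\le_s-\eta_{n+1}+g_s+\sum_xG_x,\qquad g_s\in\mathcal C_s,\quad G_x\in\mathcal G_{sx}.$$
Let Skeptic buy $g_s$. Integrating with respect to any $P\in\mathcal P_{sx}$ yields (6) in $sx$. The proposition now follows from (1), (5) and (6). ∎

**Proof of Theorem 4.** Let $c>\overline{\mathrm P}(A)$ and $\epsilon>0$, and take a hidden tree as in Theorem 6. By Corollary 8, $\overline{\mathrm E}_{\mathrm H}(\mathbb I_A)<c$. By Lemma 9, $\overline{\mathrm E}_{\mathrm H}(\mathbb I_U)<c$ for some open $U\supseteq A$. Let $\mathbb I_{U_n}$ be finitary indicators that increase to $\mathbb I_U$. For every $P\in\mathcal P$,
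$$P(U)=\sup_nP(U_n)\le(1+\epsilon)\sup_n\overline{\mathrm E}_{\mathrm H}(\mathbb I_{U_n})\le(1+\epsilon)c.$$
Hence $\nu(A)\le\overline{\mathrm P}(A)$, and Proposition 3 gives the first claim.

Now assume regularity. Proposition 10 with $u=\mathbb I_U$ shows that $\overline{\mathrm E}_{\mathrm S}(\mathbb I_A)\le\nu(A)$, and Proposition 3 gives equality. If $\overline{\mathrm P}(A)=0$, choose open sets $V_j\supseteq A$ with $\overline{\mathrm P}(V_j)\le2^{-j}$, and apply Proposition 10 to $u=\sum_{j\ge1}\mathbb I_{V_j}$. The resulting capital tends to $+\infty$ on $A$. The converse follows from (2) and Fatou's lemma. ∎

The next two examples show that neither the finiteness of the horizons nor regularity can be omitted.

**Example 3.** Exchangeability of a binary sequence amounts to countably many finitary offers in $\Box$, with no common horizon. Let $L$ be the limiting frequency of ones, where it exists, and let
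$$A=\{X_1=0,\ L=\tfrac12\}\cup\{X_1=1,\ L<\tfrac12\}.$$
Every Bernoulli measure $B_\theta$, and hence every exchangeable measure, gives $A$ probability at most $\frac12$.

If $U\supseteq A$ is open, then $\theta\mapsto B_\theta(U\cap\{X_1=0\})$ is lower semicontinuous and equals $\frac12$ at $\theta=\frac12$. Also, $B_\theta(U\cap\{X_1=1\})=\theta$ for $\theta<\frac12$. So $B_\theta(U)\to1$ as $\theta\uparrow\frac12$, and $\nu(A)=1$. Ville's theorem thus fails for exchangeable sequences, although it holds for the larger class of Example 2. ◊

For the next example and for Section 6, we use a special state $\dagger$, and call a situation *alive* if it does not contain $\dagger$. Put
$$\delta_n=2^{-n}/100,\qquad R_n=\mathbb I_{\{X_n=\dagger\}}/\delta_n.$$
We take $h\equiv2$ and vacuous forecasts in situations that are not alive. In an alive situation of length $n$, the set $\mathcal Q_s$ consists of the laws $q$ of $(X_{n+1},X_{n+2})$ that satisfy
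$$q\big(\mathbb I_{\{X_{n+1}\ne\dagger\}}R_{n+2}\big)\le q(R_{n+1})\tag{7}$$
and some further linear constraints, specified in each case. Under a compatible $P$, let $r_n=P(R_{n+1}|X_{1:n})$ while the process is alive, and $r_n=0$ afterwards. Condition (7) says that $(r_n)$ is a non-negative supermartingale.

**Example 4.** Let $\mathscr X=\{0,1,\dagger\}$. The further constraints are $q(X_{n+1}=1)\le q(R_{n+1})$ and, in $\Box$, also $q(R_1)=0$. Then $r_n=0$ almost surely, so the only compatible measure is concentrated on $000\cdots$. The event $A$ that some state equals $1$ has $\overline{\mathrm P}(A)=0$.

Let $s$ be the situation $X_1=0$, and let $\theta>0$ be small. Define $P_\theta$ on $\Gamma(s)$ as follows. While the process is alive, $X_{n+1}$ equals $1$ with probability $\theta$, equals $\dagger$ with probability $\theta\delta_{n+1}$, and equals $0$ otherwise. After $\dagger$, it stays in $\dagger$. Then $P_\theta\in\mathcal P_s$ and $P_\theta(A)\ge1-\theta$.

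If a strategy with initial capital $c$ and bounded below capital has $\liminf\mathscr K\ge\mathbb I_A$, then (2) and Fatou's lemma give $P_\theta(H_s)\ge1-\theta$. As $\theta\to0$, the left side tends to $c+g_\Box(0,0)\le c$. Hence $\overline{\mathrm E}_{\mathrm S}(\mathbb I_A)=1$. ◊

## 6. Behaviour with respect to Limits of Finitary Variables

We now prove Theorem 5. For the first part, we replace $f$ by a variable whose upper level sets are $G_\delta$. Two limits reduce that variable to the form considered in Lemma 9, and a third exhausts the resulting open sets.

**Proof of Theorem 5, part 1.** Both sides are constant additive, so we may assume that $f\ge0$. By Proposition 3, it suffices to show that $\overline{\mathrm E}_3(f)\le c$ for every real $c>\overline{\mathrm E}(f)$.

Fix $\epsilon,\eta>0$, and take a hidden tree as in Theorem 6. By Corollary 8 and F2, there is a non-negative supermartingale $\mathscr M$ with $\mathscr M(\Box)<c$ and $\liminf\mathscr M\ge f\circ p$. Let $B_0=\Omega$ and, for $j\ge1$,
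$$B_j=\bigcap_{N\in\mathbb N}\{\tilde\omega:\mathscr M(\tilde\omega^n)>j\eta\text{ for some }n\ge N\}^\forall.$$
These are $G_\delta$ sets that decrease with $j$. Let $\ell(\omega)=\sup\{j:\omega\in B_j\}$, which may be infinite.

If $f(\omega)>j\eta$, then $\omega\in B_j$. So $\eta\ell\ge f-\eta$. On the other hand, $\eta\,\ell\circ p\le\limsup\mathscr M$. Under each compatible measure of the hidden tree, $\mathscr M$ converges almost surely. Fatou's lemma and F3 therefore give $\overline{\mathrm E}_{\mathrm H}(\eta\ell)<c$.

For each $j\ge0$, write $\{\ell\le j\}=\Omega\setminus B_{j+1}=\bigcup_nC_{j,n}$, with closed sets $C_{j,n}$ that increase with $n$. Define
$$\ell_n(\omega)=\min\big(\{j<n:\omega\in C_{j,n}\}\cup\{n\}\big),$$
$$\ell_{n,m}(\omega)=\min\big(\{j<n:\Gamma(\omega^m)\cap C_{j,n}\ne\emptyset\}\cup\{n\}\big).$$
Each $\ell_{n,m}$ is a finitary gamble. Because the sets $C_{j,n}$ are closed, $\ell_{n,m}$ increases to $\ell_n$ as $m\to\infty$.

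If $\ell(\omega)$ is finite, then $\ell_n(\omega)=\ell(\omega)$ for all large $n$. Otherwise $\ell_n(\omega)=n$ for all $n$. In both cases $\ell_n(\omega)\to\ell(\omega)$, and for all large $n$ the path $\omega$ belongs to
$$A_{n,m}=\{\ell_{n,m}\le\ell\}$$
for every $m$. Consequently,
$$\liminf_n\liminf_m\ \eta\,\ell_{n,m}\mathbb I_{A_{n,m}}=\eta\ell\ge f-\eta.\tag{8}$$

Since $\ell_{n,m}\mathbb I_{A_{n,m}}\le\ell$, Lemma 9 provides open sets $U_{n,m}\supseteq A_{n,m}$ with $\overline{\mathrm E}_{\mathrm H}(\eta\,\ell_{n,m}\mathbb I_{U_{n,m}})<c$. Take finitary indicators $\mathbb I_{U_{n,m,k}}$ that increase to $\mathbb I_{U_{n,m}}$, and put
$$\varphi_{n,m,k}=\eta+\eta\,\ell_{n,m}\mathbb I_{U_{n,m,k}}.$$
These are non-negative finitary gambles. By Theorem 6, $\overline{\mathrm E}(\varphi_{n,m,k})\le\eta+(1+\epsilon)c$. By (8), their threefold lower limit is at least $f$. So (3) gives $\overline{\mathrm E}_3(f)\le\eta+(1+\epsilon)c$. Now let $\epsilon,\eta\to0$. ∎

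**Proof of Theorem 5, part 2.** Let $\mathscr X=\{0,1,2,3,\dagger\}$, and use the construction preceding Example 4. The further constraints are $q(R_1)\le2$ in $\Box$, and $q(R_{n+1})\ge x_n$ in each alive situation $x_{1:n}$ with $n\ge1$. Each $\mathcal Q_s$ is non-empty, since one may give $\dagger$ the least permitted probability at the next step and otherwise continue with two zeros. The point mass on $000\cdots$ is compatible.

Let $f=\limsup_nX_n$ on paths without $\dagger$, and $f=0$ elsewhere. Under a compatible measure, the supermartingale $(r_n)$ starts at or below $2$ and dominates $X_n$ while the process is alive. So $f\le\lim r_n$ almost surely, and $\overline{\mathrm E}(f)\le2$.

Now let $\varphi_{n,m}\ge-B$ be finitary gambles, with $B\ge0$ and $\overline{\mathrm E}(\varphi_{n,m})\le c$. Put $\varphi_n=\liminf_m\varphi_{n,m}$, and suppose that $\liminf_n\varphi_n\ge f$. We show that $c>2.18$.

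Fix $\epsilon\in(0,1)$, and choose $N$ with $3B\sum_{i>N}\delta_i\le\epsilon$. Let $D$ be the finite set of paths $s\dagger\dagger\cdots$ with $s$ alive and $|s|<N$.

For alive $s$ and $j\in\{1,2\}$, let $F_j(s)$ be the compact set of paths through $s$ whose later states all lie in $\{0,\dots,j\}$. We have $f=j$ on a comeagre subset of $F_j(s)$. We use the following observation three times.

> $(*)$ Let $\psi_i$ be Borel variables with $\liminf_i\psi_i>a$ on a comeagre subset of $F_j(s)$. Then there are an index $i_0$ and an extension $t$ of $s$ by states in $\{0,\dots,j\}$ such that $\inf_{i\ge i_0}\psi_i>a$ on a comeagre subset of $F_j(t)$.

Indeed, one of the Borel sets $\{\inf_{i\ge i_0}\psi_i>a\}$ is non-meagre in $F_j(s)$. It has the Baire property, so it is comeagre in a basic open subset.

*The outer limit.* Apply $(*)$ to $(\varphi_n)$ with $s=\Box$, $j=2$ and $a=2-\epsilon$, obtaining a situation $t$. Apply it again with $s=t$, $j=1$ and $a=1-\epsilon$, obtaining $u$. Let $\omega^{(3)}=t333\cdots$. We can fix $n$ so large that:

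- $\varphi_n>2-\epsilon$ on a comeagre subset of $F_2(t)$;
- $\varphi_n>1-\epsilon$ on a comeagre subset of $F_1(u)$;
- $\varphi_n(\omega^{(3)})>3-\epsilon$, and $\varphi_n>-\epsilon$ on $D$.

*The inner limit.* Apply $(*)$ to $(\varphi_{n,m})_m$ with $s=u$, $j=1$ and $a=1-\epsilon$, obtaining $v$. Finitary gambles are locally constant. So for all large $m$, we have $\varphi_{n,m}>1-\epsilon$ on the whole of $F_1(v)$, and in particular at $\omega^{(0)}=v000\cdots$.

The set $F_2(v)$ is a non-empty open subset of $F_2(t)$. It therefore contains a path $\omega^{(2)}\ne\omega^{(0)}$ with $\varphi_n(\omega^{(2)})>2-\epsilon$. For $m$ large enough, $\varphi=\varphi_{n,m}$ satisfies
$$\varphi(\omega^{(3)})>3-\epsilon,\qquad\varphi(\omega^{(2)})>2-\epsilon,\qquad\varphi(\omega^{(0)})>1-\epsilon,\qquad\varphi>-\epsilon\text{ on }D.$$

*A compatible measure.* Let $J$ take the values $3,2,0$ with probabilities $\frac12,\frac14,\frac14$, and let $\mu$ be the law of $\omega^{(J)}$. If $\mu(\Gamma(s))>0$, let $r(s)$ be the conditional mean of $J$ given that $\omega^{(J)}$ passes through $s$. This defines a $\mu$-martingale with values in $[0,3]$ and $r(\Box)=2$.

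We claim that $r(x_{1:i})\ge x_i$. For $i\le|t|$, we have $r=2$ and $x_i\le2$. For $i>|t|$, there are four cases:

- only $\omega^{(3)}$ passes through $x_{1:i}$, and $r=3$;
- both $\omega^{(2)}$ and $\omega^{(0)}$ do, and $r=1\ge x_i$;
- only $\omega^{(2)}$ does, and $r=2\ge x_i$;
- only $\omega^{(0)}$ does, in which case $i>|v|$ and $r=0=x_i$.

Define $P$ as follows. In an alive situation $s$ of length $i$ with $\mu(\Gamma(s))>0$, the next state is $\dagger$ with probability $\delta_{i+1}r(s)$, and is otherwise drawn from $\mu(\cdot\,|s)$. After $\dagger$, the process stays in $\dagger$. Then
$$P(R_{i+1}|s)=r(s),\qquad P\big(\mathbb I_{\{X_{i+1}\ne\dagger\}}R_{i+2}\,\big|s\big)=(1-\delta_{i+1}r(s))\,r(s)\le r(s).$$
Hence $P\in\mathcal P$.

Each of the three paths keeps at least the fraction $1-3\sum_i\delta_i=0.97$ of its $\mu$-probability. The remaining mass lies on $D$, apart from at most $3\sum_{i>N}\delta_i$. Therefore
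$$c\ge P(\varphi)\ge0.97\Big(\tfrac12\cdot3+\tfrac14\cdot2+\tfrac14\cdot1-\epsilon\Big)-2\epsilon.$$
Letting $\epsilon\to0$ and using (3), we obtain $\overline{\mathrm E}_2(f)\ge2.1825>2\ge\overline{\mathrm E}(f)$. ∎

## 7. Infinite Credal Networks

Credal networks under epistemic irrelevance [3] replace the linear order of time by a directed acyclic graph. We consider countably infinite graphs in which each node has finitely many ancestors. The nodes can then be numbered $1,2,\dots$ so that all arrows point to larger numbers.

Let $\mathrm{pa}(n)$ be the set of parents of $n$, and $\mathrm{nd}(n)$ the set of nodes other than $n$ and its descendants. Thus $\mathrm{nd}(n)\supseteq\{1,\dots,n-1\}$. The *local models* specify, for each node $n$ and each configuration of its parents, a non-empty closed convex set of mass functions on $\mathscr X$.

The offers for node $n$ are the gambles $\mathbb I_{\{X_I=z\}}g(X_n)$. Here $I$ is finite, $\mathrm{pa}(n)\subseteq I\subseteq\mathrm{nd}(n)$, and $g$ has non-positive expectation throughout the local model selected by $z$. Portfolios are finite sums of offers, and $\mathcal P$ consists of the measures under which all offers have non-positive expectation. It contains every Bayesian network built from the local models. We define $\overline{\mathrm P}$, $\overline{\mathrm E}$, $\nu$ and $\overline{\mathrm E}_k$ as before. The proof of Lemma 1 for $s=\Box$ applies unchanged, so (3) and the inequalities of Proposition 3 that involve these quantities remain valid.

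**Theorem 11.** *For such a graph, exactly one of the following holds.*

1. *Every node has finitely many non-descendants. Then, for all local models, $\nu(A)=\overline{\mathrm P}(A)$ for all Borel $A$, and $\overline{\mathrm E}_3(f)=\overline{\mathrm E}(f)$ for all bounded below Borel $f$.*
2. *Some node has infinitely many non-descendants. Then there are local models and a Borel event $A$ such that $P(A)=\frac12$ for all $P\in\mathcal P$, while $\nu(A)=\overline{\mathrm E}_k(\mathbb I_A)=1$ for every $k$.*

*Proof.* In the first case, every offer for node $n$ is a finite sum of offers with $I=\mathrm{nd}(n)$. Each of the latter vanishes outside a single cylinder of length $n-1$.

For $|s|=n-1$, choose $h(s)$ so that $|s|+h(s)$ is the largest element of $\mathrm{nd}(n)\cup\{n\}$. Let $\mathcal Q_s$ consist of the laws of the next $h(s)$ states under which, given the history $s$, these offers have non-positive expectation. This set is closed and convex. It is non-empty, since we may draw $X_n$ from its local model, independently of the other states. The resulting overlapping system has the same set $\mathcal P$ as the network. By (3), all quantities in the statement depend only on $\mathcal P$, so Theorems 4 and 5 apply.

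In the second case, let $\mathrm{nd}(v)$ be infinite. Give $X_v$ the uniform distribution on two states $0$ and $1$, and make all other local models vacuous. Then $P\in\mathcal P$ exactly when $X_v$ has this distribution and is independent of $X_{\mathrm{nd}(v)}$.

The Cantor space $W=\mathscr X^{\mathrm{nd}(v)}$ has a Borel subset $S$ of infinite Borel rank [7, Theorem 22.4]. Let
$$A=\{X_v=\mathbb I_S(X_{\mathrm{nd}(v)})\}.$$
By independence, $P(A)=\frac12$ for all $P\in\mathcal P$.

Suppose that $\overline{\mathrm E}_k(\mathbb I_A)<1$. Then there are $c<1$ and a bounded below variable $\psi\ge\mathbb I_A$ that is $c$ plus a $k$-fold lower limit of uniformly bounded below portfolios. This $\psi$ has finite Baire class, and Fatou's lemma gives $P(\psi)\le c$ for all $P\in\mathcal P$.

For $w\in W$ and $i\in\{0,1\}$, let $\omega_{w,i}$ be the path with values $w$ on $\mathrm{nd}(v)$, $i$ at $v$, and $0$ elsewhere. The uniform measure on $\{\omega_{w,0},\omega_{w,1}\}$ is compatible, so
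$$\psi(\omega_{w,0})+\psi(\omega_{w,1})\le2c<2.$$
If $w\in S$, then $\psi(\omega_{w,1})\ge1$. If $w\notin S$, then $\psi(\omega_{w,0})\ge1$, and hence $\psi(\omega_{w,1})<1$. So $S=\{w:\psi(\omega_{w,1})\ge1\}$ has finite Borel rank, a contradiction. Finally, $1\ge\nu(A)\ge\overline{\mathrm E}_1(\mathbb I_A)=1$. ∎

The first case includes every dynamic network with finite time slices in which each node is an ancestor of all nodes in sufficiently late slices.

## 8. Discussion

Time consistency is not needed for the agreement between game-theoretic and measure-theoretic upper probabilities. It is enough that the past constrains the future through a finite-dimensional promise. For variables, losing time consistency has an exact cost: the single limit of [14] must be replaced by three.

The proofs of $\nu=\overline{\mathrm P}$ and $\overline{\mathrm E}_3=\overline{\mathrm E}$ use only the inequalities of Theorem 6 and Corollary 8, and the continuity of $p$. They therefore also apply to the image of $\mathcal P$ under any continuous map into another finite-alphabet sequence space, with $\overline{\mathrm E}_3$ defined by (3). In particular, both equalities hold for a Skeptic who observes only a function of each state. Combined with the composite Ville theorem of [8], this shows that every Borel event that is null under all compatible laws of the observations is detected by an e-process in the observed filtration, without any regularity assumption. For background on the liquidation values in (1) and their dual prices, see [6].

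We have assumed a finite state space and a forecasting system known in advance. Forecasts chosen during play from a finite menu can be included in the state, but we make no claim about general outcome spaces. We also do not know whether fewer than three limits suffice for the particular systems of Examples 1 and 2.
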